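\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{An Elementary Estimate for Hecke Eigenvalues at Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L. Zhao's bound for Hecke eigenvalues twisted by
$e(\alpha\sqrt n)$ at primes. It uses only two facts about the cusp form:
its Euler product and the boundedness of $y^{k/2}|f(z)|$.
\end{abstract}
\maketitle

\section{History and Introduction}

The subject of this paper is the sum
\begin{equation}\label{sum}
S(N)=\sum_{n\le N}\lambda(n)\Lambda(n)e(\alpha\sqrt n),\qquad \alpha>0.
\end{equation}
Here $\Lambda$ is the von Mangoldt function, and
\[
f(z)=\sum_{n=1}^\infty\lambda(n)n^{(k-1)/2}e(nz),\qquad \lambda(1)=1,
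\]
is a holomorphic Hecke cusp form of weight $k$ for $SL_2(\Z)$. Thus
\begin{equation}\label{euler}
L(s,f)=\sum_{n=1}^\infty\lambda(n)n^{-s}
=\prod_p\bigl(1-\lambda(p)p^{-s}+p^{-2s}\bigr)^{-1},
\end{equation}
which we need only as an identity of formal Dirichlet series.

Without the factor $\lambda(n)$, the sum goes back to Vinogradov, who
bounded it by $O(N^{7/8+\epsilon})$. With that factor, the conditional
analysis of Iwaniec, Luo and Sarnak \cite{ILS} suggests that a main term of
order $N^{3/4}$ can occur. L.~Zhao \cite{Z} proved that
$S(N)\ll N^{5/6}(\log 3N)^{21}$. He uses Vaughan's identity and Deligne's
bound to reach bilinear forms and Type~I sums. The latter take most of the
machinery: stationary phase, Perron's formula, a shift of contour, the
second moments of $L$ and $L'$ on the critical line, and the large sieve.
He remarks that a theorem of Jutila could be used instead, at the cost of
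a factor $N^\epsilon$.

Later, Jiang and L\"u \cite{JL} sharpened this result and treated Maass
forms on $GL(m)$. They pass to the coefficients of $-L'/L$, and their
Type~I input refines estimates that Ren and Ye \cite{RY} drew from the
Voronoi formula. A recent paper of N.~Zhao \cite{NZ} on the phase $\beta/n$
takes the same route. It uses Voronoi summation, asymptotics of the kernel
and exponential integrals for the Type~I sums, and the double large sieve
and Perron's formula for the bilinear forms.

We show that for \eqref{sum} the Type~I sums need no machinery of their
own, and we obtain L.~Zhao's theorem in the following form.

\begin{theorem}\label{main}
For $N\ge1$ and $\alpha>0$, we have
\[
S(N)\ll N^{5/6}(\log 3N)^4,
\]
with an implied constant that is effectively computable from $\alpha$ and $f$.
\end{theorem}

The proof rests on one mean square estimate, Lemma~\ref{meansq}, for sums
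$g(m)=\sum_d a(d)e(\alpha\sqrt{dm})$. Cauchy's inequality turns it into a
bound for the bilinear forms. When $d$ is small, $g$ also varies slowly, so
the same estimate makes its Fourier transform small in $L^1$. As
$\sum\lambda(m)e(m\theta)$ is uniformly small, this bounds the Type~I sums.
We use no summation formula, no exponential integral, no analytic property
of $L(s,f)$, and neither Deligne's theorem nor Rankin--Selberg theory.
Every lemma is proved in full.

The lemmas of Section~2 are classical. Section~3 is Vaughan's identity
\cite{V} applied to $-L'/L$, as in \cite{JL,NZ}. Section~4 is the usual
argument of Vinogradov, with the short ranges used in \cite[Section~4]{Z}.
The step that I have not seen elsewhere is the treatment of the Type~I sums
in Section~5, although pairing Wilton's bound with Parseval's identity is
familiar from shifted convolution problems (see, for instance, \cite{Lin}).

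\medskip
Our notation is as follows. We write $e(z)=e^{2\pi iz}$ and $\LL=\log 3N$,
and $*$ is Dirichlet convolution. Implied constants are effective and
depend at most on $\alpha$ and $f$. For an arithmetic function $a$ and a
finitely supported function $g$ on $\Z$, we put
\[
\|a\|^2=\sum_{n\le N}\frac{|a(n)|^2}{n},\qquad
\|g\|_2^2=\sum_{m\in\Z}|g(m)|^2,\qquad \Delta g(m)=g(m+1)-g(m).
\]

\section{Preliminary Lemmas}

Apart from \eqref{euler}, the first lemma contains all that we use about $f$.

\begin{lemma}[Hecke, Wilton]\label{wilton}
Uniformly for $x\ge1$ and real $\theta$, we have
\[
\sum_{n\le x}|\lambda(n)|^2\ll x
\qquad\text{and}\qquad
\sum_{n\le x}\lambda(n)e(n\theta)\ll x^{1/2}\log 2x.
\]
\end{lemma}

\begin{proof}
We recall the standard argument \cite[Chapter~5]{I1}. The function
$(\Im z)^{k/2}|f(z)|$ is invariant under $SL_2(\Z)$ and decays at the cusp,
so it is bounded. Hence $F(\theta)=f(\theta+i/x)=\sum c_ne(n\theta)$ is
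$O(x^{k/2})$. Parseval's identity gives $\sum|c_n|^2\ll x^k$, and for $t\le x$,
\[
\sum_{n\le t}c_ne(n\theta)=\int_0^1F(\theta+u)\sum_{n\le t}e(-nu)\dif u
\ll x^{k/2}\log 2x.
\]
Now $\lambda(n)=c_nw(n)$, where $w(t)=t^{(1-k)/2}e^{2\pi t/x}$ satisfies
$|w|+x|w'|\ll x^{(1-k)/2}$ on $[x/2,x]$. Both assertions follow for the
range $x/2<n\le x$, the second by partial summation. It remains to add the
dyadic ranges.
\end{proof}

Next is the first derivative test; see also \cite[Theorem~2.1]{GK}.

\begin{lemma}[Kusmin, Landau]\label{kl}
Let $\phi$ have a monotone derivative with $0<\delta\le\phi'\le1/2$ on a
bounded interval $I$. Then $\sum_{m\in I}e(\phi(m))\ll1/\delta$.
\end{lemma}

\begin{proof}
For $m,m+1\in I$, put $\theta_m=\phi(m+1)-\phi(m)\in[\delta,1/2]$. Then
\[
e(\phi(m))=-\tfrac12(1+i\cot\pi\theta_m)\bigl[e(\phi(m+1))-e(\phi(m))\bigr].
\]
The numbers $\cot\pi\theta_m$ are monotone and $O(1/\delta)$, so partial
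summation gives the bound.
\end{proof}

Last is a form of Carlson's inequality \cite{C}, proved by a device of Hardy.

\begin{lemma}[Carlson]\label{carlson}
Let $g$ be finitely supported on $\Z$, and let
$G(\theta)=\sum_m g(m)e(-m\theta)$. Then
\[
\int_{-1/2}^{1/2}|G(\theta)|\dif\theta\ll\|g\|_2^{1/2}\|\Delta g\|_2^{1/2}.
\]
\end{lemma}

\begin{proof}
The transform of $\Delta g$ is $(e(\theta)-1)G(\theta)$, and
$|e(\theta)-1|\ge|\theta|$ for $|\theta|\le1/2$. For any $\delta>0$,
Cauchy's inequality and Parseval's identity therefore give
\[
\Bigl(\int|G|\Bigr)^2\le\int\frac{\dif\theta}{\delta^2+\theta^2}
\int(\delta^2+\theta^2)|G|^2\dif\theta
\le\frac\pi\delta\bigl(\delta^2\|g\|_2^2+\|\Delta g\|_2^2\bigr).
\]
We may assume $g\ne0$, and we take $\delta=\|\Delta g\|_2/\|g\|_2$.
\end{proof}

\section{Partition of the Twisted von Mangoldt Function}

Let $\mu_f$ and $\Lambda_f$ be the coefficients of $1/L(s,f)$ and
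$-L'(s,f)/L(s,f)$. Thus $\mu_f$ is the convolution inverse of $\lambda$,
and $\lambda*\Lambda_f=\lambda\log$. By \eqref{euler}, $\mu_f(n)$ vanishes
unless $n=uv^2$ with $uv$ squarefree, and then $|\mu_f(n)|=|\lambda(u)|$.
The function $\Lambda_f$ is supported on the prime powers $p^j$, $j\ge1$, and
\begin{equation}\label{pp}
\Lambda_f(p^j)=\bigl(\lambda(p^j)-\lambda(p^{j-2})\bigr)\log p,
\qquad\text{with }\lambda(p^{-1})=0.
\end{equation}
Indeed, the Euler factor $L_p$ satisfies
$-L_p'/L_p=[(1-p^{-2s})L_p-1]\log p$. Since $\sum v^{-2}$ converges, these
formulas and Lemma~\ref{wilton} give
\begin{equation}\label{norms}
\|\mu_f\|\ll\|\lambda\|\ll\LL^{1/2},\qquad
\|\Lambda_f\|\ll\LL\|\lambda\|\ll\LL^{3/2}.
\end{equation}

We shall express $S(N)$ through the bilinear forms and Type~I sums
\[
B(a,b)=\sum_{\substack{dm\le N\\ d,\,m\le N^{2/3}}}a(d)b(m)e(\alpha\sqrt{dm}),
\qquad
T(a,b)=\sum_{\substack{dm\le N\\ m>N^{2/3}}}a(d)b(m)e(\alpha\sqrt{dm}).
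\]
For an arithmetic function $c$, let $c^\flat$ and $c^\sharp$ be its
restrictions to $n\le N^{1/3}$ and to $n>N^{1/3}$.

\begin{lemma}\label{partition}
Put $\beta=\mu_f^\flat*\Lambda_f^\flat$ and $\gamma=\lambda*\Lambda_f^\sharp$.
Then $\|\beta\|+\|\gamma\|\ll\LL^{5/2}$, and
\begin{equation}\label{split}
\begin{split}
S(N)={}&B(\mu_f^\flat,\lambda\log)-B(\beta,\lambda)+B(\mu_f^\sharp,\gamma)\\
&+T(\mu_f^\flat,\lambda\log)-T(\beta,\lambda)+O(N^{1/2}\LL^2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
An integer $n\le N$ has $O(\LL)$ prime power divisors. By Cauchy's
inequality, $|\beta(n)|^2\ll\LL\sum_{uv=n}|\mu_f(u)\Lambda_f(v)|^2$, so
$\|\beta\|^2\ll\LL\|\mu_f\|^2\|\Lambda_f\|^2\ll\LL^5$. The same argument
applies to $\gamma$.

Lemma~\ref{wilton} implies $\lambda(n)\ll\sqrt n$. Hence, by \eqref{pp},
replacing $\lambda\Lambda$ by $\Lambda_f$ in \eqref{sum} costs
\[
\ll\LL\sum_{p\le\sqrt N}\ \sum_{\substack{i\ge0\\ p^i\le N/p^2}}p^{i/2}
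\ll\LL\sum_{p\le\sqrt N}\frac{\sqrt N}{p}\ll N^{1/2}\LL^2.
\]
Discarding $\Lambda_f^\flat$ costs at most $N^{1/3}\|\Lambda_f\|$, by
Cauchy's inequality. For what remains we have Vaughan's identity
\[
\Lambda_f^\sharp=(\mu_f^\flat+\mu_f^\sharp)*\lambda*\Lambda_f^\sharp
=\mu_f^\flat*(\lambda\log)-\beta*\lambda+\mu_f^\sharp*\gamma.
\]
Sum this against $e(\alpha\sqrt n)$ over $n=dm\le N$. In the first two
convolutions, the first factor is supported on $d\le N^{2/3}$. In the third,
both $d$ and $m$ exceed $N^{1/3}$, so both are less than $N^{2/3}$. This
gives \eqref{split}.
\end{proof}

\section{Bilinear Forms}

Put $\rho=1+1/\alpha$, and let $D$ run through $1,\rho,\rho^2,\dots$. Write
$a_D$ for the restriction of $a$ to $[D,\rho D)$. The following estimate
serves both this section and the next.

\begin{lemma}\label{meansq}
Let $D\le\sqrt N$. For each $d\le\sqrt N$, let $I_d\subset[d,N/d]$ be an
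interval, possibly empty. Let $u_d(m)=e(\alpha\sqrt{dm})$ for $m\in I_d$,
and $u_d(m)=0$ for all other $m\in\Z$. Then, for any $a$, the function
$g=\sum_{d\le\sqrt N}a_D(d)u_d$ satisfies
\[
\|g\|_2\ll N^{1/2}\LL^{1/2}\|a_D\|.
\]
\end{lemma}

\begin{proof}
Let $D\le d'<d<\rho D$ and $h=d-d'$, so that $h<D/\alpha$. For
$x\in I_d\cap I_{d'}$, both $\sqrt{dx}$ and $\sqrt{d'x}$ lie in
$[D,\sqrt N]$. On this interval $\phi(x)=\alpha(\sqrt{dx}-\sqrt{d'x})$ has
a decreasing derivative, and
\[
\frac{\alpha h}{4\sqrt N}\le
\phi'(x)=\frac{\alpha h}{2(\sqrt{dx}+\sqrt{d'x})}
\le\frac{\alpha h}{4D}<\frac14.
\]
Lemma~\ref{kl} gives
$\sum_m u_d(m)\overline{u_{d'}(m)}\ll\sqrt N/h\le N/(Dh)$, while trivially
$\|u_d\|_2^2\le N/D$. Expanding the square and using
$2|a(d)a(d')|\le|a(d)|^2+|a(d')|^2$, we obtain
\[
\|g\|_2^2\ll\frac ND\Bigl(1+\sum_{h\le N}\frac1h\Bigr)
\sum_{d\le\sqrt N}|a_D(d)|^2\ll N\LL\|a_D\|^2.\qedhere
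\]
\end{proof}

\begin{lemma}\label{bilinear}
For any $a$ and $b$, we have $B(a,b)\ll N^{5/6}\LL\|a\|\|b\|$.
\end{lemma}

\begin{proof}
Consider the terms with $d\le m$ and $D\le d<\rho D$. Their sum is
$\sum_m b(m)g(m)$, where $g$ is as in Lemma~\ref{meansq} with
$I_d=[d,\min(N^{2/3},N/d)]$. By Cauchy's inequality, its modulus is at most
\[
\Bigl(\sum_{m\le N^{2/3}}|b(m)|^2\Bigr)^{1/2}\|g\|_2
\ll N^{1/3}\|b\|\cdot N^{1/2}\LL^{1/2}\|a_D\|.
\]
There are $O(\LL)$ values of $D\le\sqrt N$, so
$\sum_D\|a_D\|\ll\LL^{1/2}\|a\|$. For the terms with $m<d$, exchange the
roles of the two variables and omit the left endpoint of each interval.
\end{proof}

\section{Type I Sums}

We again keep the sum over $d$ on the inside, and use
Lemma~\ref{carlson} in place of Cauchy's inequality.

\begin{lemma}\label{typeone}
For any $a$, and for $\nu=0$ or $1$, we have
$T(a,\lambda\log^\nu)\ll N^{5/6}\LL^{\nu+3/2}\|a\|$.
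\end{lemma}

\begin{proof}
Only $d\le N^{1/3}$ occur. For $D\le N^{1/3}$, let $T_D$ be the contribution
of $D\le d<\rho D$. Take $g$ as in Lemma~\ref{meansq} with
$I_d=(N^{2/3},N/d]$, and $G$ as in Lemma~\ref{carlson}. Then $g$ is supported
on $[1,N/D]$, and
\[
T_D=\sum_{m\le N/D}\lambda(m)(\log m)^\nu g(m)
=\int_{-1/2}^{1/2}G(\theta)\sum_{m\le N/D}\lambda(m)(\log m)^\nu e(m\theta)\dif\theta.
\]
Bound the last sum by Lemma~\ref{wilton}, with partial summation if $\nu=1$.
Lemma~\ref{carlson} then gives
\begin{equation}\label{td}
T_D\ll(N/D)^{1/2}\LL^{\nu+1}\|g\|_2^{1/2}\|\Delta g\|_2^{1/2}.
\end{equation}

A trivial estimate is enough for $\Delta g$. If $m$ and $m+1$ both lie in
$I_d$, then $|\Delta u_d(m)|\le\pi\alpha\sqrt{d/m}$. There are at most two
other $m$ with $\Delta u_d(m)\ne0$, and for these $|\Delta u_d(m)|=1$. Hence
$\|\Delta u_d\|_2^2\ll d\LL$. By the triangle inequality and Cauchy's
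inequality,
\[
\|\Delta g\|_2\ll\LL^{1/2}\sum_{d\le\sqrt N}|a_D(d)|\sqrt d
\le\LL^{1/2}\|a\|\Bigl(\sum_{d<\rho D}d^2\Bigr)^{1/2}
\ll D^{3/2}\LL^{1/2}\|a\|.
\]
Inserting this and Lemma~\ref{meansq} into \eqref{td}, we find that
\[
T_D\ll N^{3/4}D^{1/4}\LL^{\nu+3/2}\|a\|.
\]
The sum of $D^{1/4}$ over $D=\rho^j\le N^{1/3}$ is $O(N^{1/12})$, and
$\frac34+\frac1{12}=\frac56$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{norms} and Lemma~\ref{partition}, we have
\[
\|\mu_f^\flat\|,\ \|\mu_f^\sharp\|,\ \|\lambda\|\ll\LL^{1/2},\qquad
\|\lambda\log\|\ll\LL^{3/2},\qquad \|\beta\|,\ \|\gamma\|\ll\LL^{5/2}.
\]
Lemmas~\ref{bilinear} and~\ref{typeone} now show that each of the five sums
in \eqref{split} is $O(N^{5/6}\LL^4)$.
\end{proof}

\section{Notes}

Cancellation between different $d$ is what replaces the Voronoi formula and
the moments of $L(s,f)$. Applied to a single $u_d$, the argument of
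Section~5 gives $N^{3/4}d^{-1/2}$ up to logarithms. Summing this over
$d\le N^{1/3}$ would yield only the exponent $11/12$. Lemma~\ref{meansq},
which is needed for the bilinear forms in any case, saves the missing
factor $D^{1/4}$.

The form $f$ entered only through \eqref{euler} and Lemma~\ref{wilton}. A
Hecke--Maass cusp form for $SL_2(\Z)$ has an Euler product of the same
shape, and its eigenvalues satisfy both bounds of Lemma~\ref{wilton}; see
\cite[Theorems~3.2 and~8.1]{I2}. The proof therefore gives
$S(N)\ll N^{5/6}(\log 3N)^4$ for these forms as well.

\end{document}
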